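\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\ms}[1]{\|#1\|}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}

\title{Pure pairs in ordered graphs and tournaments:\\ excluding a sparse pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint sets of vertices form a pure pair if they are joined by all possible edges or by none. Scott, Seymour and Spirkl showed that an $n$-vertex graph containing neither $H$ nor its complement as an induced subgraph has a pure pair of size $\Omega(n^{1-c})$, provided that the ``congestion'' of $H$ is small compared with $c$. For ordered graphs, they proved this when the congestion is zero, that is, when $H$ is a forest.

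We prove it for all ordered graphs of congestion at most $c/81$, and in particular for every ordering of a long cycle. Apart from the constant, this is best possible. As a consequence we find, for every tournament $T$ and up to an absolute constant factor, the infimum of the numbers $c$ such that excluding $T$ forces a pure pair of size $n^{1-c}$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $\overline G$ for its complement. Two disjoint subsets of $V(G)$ are {\em anticomplete} if no edge joins them, and they form a {\em pure pair} if they are anticomplete in $G$ or in $\overline G$. The {\em size} of the pair is the cardinality of its smaller member. We call $G$ {\em $H$-free} if it has no induced copy of $H$.

Erd\H os, Hajnal and Pach~\cite{ehp} proved that $H$-free graphs have pure pairs of polynomial size. The exponent in their theorem tends to zero as $H$ grows, but much more is true when $H$ is sparse and $\overline H$ is excluded as well. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} proved:

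\begin{thm}\label{forest}
If $H$ is a forest, then every graph with $n\ge2$ vertices that is $H$-free and $\overline H$-free has a pure pair of size $\Omega(n)$.
\end{thm}

When $H$ has cycles, the answer depends on how sparse it is. The {\em congestion} of $H$ is the maximum of
$$1-\frac{|F|-1}{|E(F)|}$$
over the subgraphs $F$ of $H$ with at least one edge (and is zero if there are none). Forests have congestion zero, and a cycle of length $L$ has congestion $1/L$. After treating long subdivisions in~\cite{pure5}, Scott, Seymour and Spirkl~\cite{pure8} proved:

\begin{thm}\label{unordered}
Let $c>0$, and let $H$ have congestion at most $c/(9+15c)$. Then every graph with $n\ge2$ vvertices that is $H$-free and $\overline H$-free has a pure pair of size $\Omega(n^{1-c})$.
\end{thm}

An {\em ordered graph} is a graph whose vertex set is linearly ordered, and copies of ordered graphs must respect the order. Excluding one ordering of $H$ is a far weaker hypothesis than excluding $H$. Indeed, a construction of Fox~\cite{fox} shows that \ref{forest} fails for ordered graphs. Pach and Tomon~\cite{pt} obtained nearly linear pure pairs for monotone paths, and Scott, Seymour and Spirkl~\cite{pure6} for all ordered forests:

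\begin{thm}\label{orderedforest}
Let $c>0$, and let $H$ be an ordered forest. Then every ordered graph with $n\ge2$ vertices that is $H$-free and $\overline H$-free has a pure pair of size $\Omega(n^{1-c})$.
\end{thm}

Does \ref{unordered} have a version for ordered graphs? As far as we know, this has been open even when $H$ is an arbitrary ordering of one long cycle. Our main result says that it does.

\begin{thm}\label{main}
Let $0<c\le1$, and let $H,J$ be ordered graphs with congestion at most $c/81$. If $n$ is sufficiently large, every $n$-vertex ordered graph that is $H$-free and $\overline J$-free has a pure pair of size at least $n^{1-c}$.
\end{thm}

This contains \ref{orderedforest}, and also \ref{unordered} with a worse constant. The linear relation between $c$ and the congestion cannot be improved. Let the {\em exponent} of a class be the infimum of those $c\in(0,1]$ for which every sufficiently large member $G$ has a pure pair of size at least $|G|^{1-c}$.

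\begin{thm}\label{exponent}
Let $H$ be an ordered graph, and let $\xi$ be the smaller of the congestions of $H$ and $\overline H$. The class of ordered graphs that are $H$-free and $\overline H$-free has exponent between $\xi$ and $81\xi$.
\end{thm}

One reason to study ordered graphs is that they encode tournaments. In a tournament, a {\em pure pair} consists of two disjoint sets with all arcs between them going the same way. Given an ordering of a tournament, its {\em backedge graph} is the ordered graph formed by the arcs that point from a later vertex to an earlier one. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure10} asked which tournaments $T$ force linear pure pairs when excluded, and showed that some backedge graph of $T$ must be a forest. On the polynomial scale we can answer the corresponding question for every $T$, up to a constant factor.

\begin{thm}\label{tournament}
Let $T$ be a tournament, and let $\xi$ be the least congestion of a backedge graph of $T$. The class of tournaments with no subtournament isomorphic to $T$ has exponent between $\xi$ and $81\xi$.
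\end{thm}

\section{Reduction to thin graphs}

An {\em $\ell$-thread} in a graph is a path with $\ell+2$ vertices whose $\ell$ internal vertices have degree two in the graph. Say that $H$ is {\em $\ell$-thin} if each of its non-null induced subgraphs has an $\ell$-thread or a vertex of degree at most one. We will prove the following.

\begin{thm}\label{thin}
Let $0<c\le1$ and $\ell=4\lceil 2/c\rceil+14$, and let $H,J$ be $\ell$-thin ordered graphs. If $n$ is sufficiently large, every $n$-vertex ordered graph that is $H$-free and $\overline J$-free has a pure pair of size at least $n^{1-c}$.
\end{thm}

The passage from congestion to long threads is standard, and is also used in~\cite{pure8}.

\medskip
\noindent{\bf Proof of \ref{main}, assuming \ref{thin}.}\ \
Since $\ell+1<27/c$, it is enough to check that a connected graph $F$ with minimum degree at least two and no $\ell$-thread has congestion at least $1/(3\ell+3)$. If $F$ is a cycle then it has length at most $\ell+1$, and this is clear. Otherwise, suppress the vertices of degree two, obtaining a multigraph with $v$ vertices and $e\ge 3v/2$ edges. Each of its edges comes from at most $\ell+1$ edges of $F$. So $|E(F)|\le(\ell+1)e$, while $|E(F)|-|F|+1=e-v+1>e/3$. This proves \ref{main}.~\bbox

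The lower bounds come from the usual random construction, as in~\cite{pure8,pure10}.

\begin{thm}\label{random}
Let $0<c<1$, and let $\mathcal F$ be a finite set of graphs, each with congestion more than $c$. There are arbitrarily large graphs $G$ with no subgraph in $\mathcal F$ and no pure pair of size at least $|G|^{1-c}$.
\end{thm}
\Proof
Choose $a\in(c,1)$ smaller than all these congestions, and take a random graph on $N$ vertices with edge probability $p=N^{a-1}$. Each member of $\mathcal F$ has a subgraph $F$ with $|F|-(1-a)|E(F)|<1$, and the expected number of copies of $F$ is $o(N)$. Let $m=\lceil(N/2)^{1-c}\rceil$. The probability that there is a pure pair of size $m$ is at most $2N^{2m}(1-p)^{m^2}=o(1)$. So with high probability, deleting one vertex from each copy of each such $F$ leaves a suitable graph with at least $N/2$ vertices. This proves \ref{random}.~\bbox

Now \ref{exponent} follows from \ref{main}, applied to $H$ or $\overline H$, and from \ref{random}, applied to $\{H,\overline H\}$. For tournaments we use the translation of~\cite{pure10}.

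\medskip
\noindent{\bf Proof of \ref{tournament}, assuming \ref{main}.}\ \
Any two disjoint subsets of an ordered set can be shrunk, each keeping at least half its elements, so that one precedes the other. Two sets in this position form a pure pair in a tournament if and only if they do so in its backedge graph. Thus the largest pure pairs in the two structures have the same size, up to a factor of two.

Let $H$ be a backedge graph of $T$ with congestion $\xi$, and let $J$ be $H$ with its order reversed. Then $\overline J$ is also a backedge graph of $T$. Hence every backedge graph of a tournament not containing $T$ is $H$-free and $\overline J$-free, and \ref{main} gives the upper bound. For the lower bound, apply \ref{random} to the set of all backedge graphs of $T$, order the resulting graph, and take the tournament with this backedge graph. This proves \ref{tournament}.~\bbox

\section{Blockades, and an outline of the argument}

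For the rest of the paper we fix $0<c\le1$, and set
$$\gamma=c/20,\qquad r=\lceil 2/c\rceil+2,\qquad \ell=4r+6.$$
This is the number $\ell$ of \ref{thin}. We always write $n=|G|$, and call $G$ {\em coherent} if it has no pure pair of size at least $n^{1-c}$. For $W\subseteq V(G)$, let $N(W)$ be the set of vertices with a neighbour in $W$.

We use the language of~\cite{pure6}. A {\em blockade} in an ordered graph is a sequence $(A_1,\dots,A_k)$ of disjoint nonempty sets of vertices, called {\em blocks}, such that all of $A_i$ precedes all of $A_j$ whenever $i<j$. Its {\em length} is $k$, and its {\em width} is $\min_i|A_i|$. A subgraph is {\em rainbow} if its vertices lie in distinct blocks. The {\em measure} of $X\subseteq A_i$ is $\ms X=|X|/|A_i|$, and subsets of a product of blocks are measured in the same way.

We will show by induction that, in a coherent graph, every long and wide blockade contains a rainbow copy of $H$ or of $\overline J$. Suppose that $H$ is obtained from $H'$ by adding a thread. We set aside most of the blocks for the thread, and look for $H'$ in the others. We cannot predict which blocks the copy of $H'$ will use. So, as is done for leaves in~\cite{pure6}, we shrink the blocks in advance so that {\em every} rainbow copy of $H'$ extends. Since $H$ may have any number of threads, we can only afford to shrink by a factor $n^{\sigma}$ with $\sigma$ arbitrarily small, and the length of the thread must not depend on $\sigma$.

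The main task is therefore to join almost linear subsets of two blocks by induced paths of bounded length. Coherence provides plenty of short paths, and shortest paths are induced. But our paths must visit prescribed blocks in a prescribed sequence, so we cannot remove a chord by taking a shortcut.

We proceed in three steps.

{\bf Step 1.} We arrange that the maximum degree from one block to another has about the same measure $\tau$ for all pairs of blocks, and that this value is typical.

{\bf Step 2.} We show that any two fairly large sets $X,Y$ are joined by an edge $xy$ such that $x$ has nearly the maximum possible number of neighbours in a third block that are nonadjacent to $y$. Such edges may be very rare. They let us extend a path two vertices at a time: the first new edge moves us to a new part of the graph, and the second has so many choices that chords can be avoided by counting.

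{\bf Step 3.} We start with almost $1/\tau$ short paths and grow each of them, at its two ends alternately, into a family of induced paths. In each round we discard most of the families and enlarge the rest. After $O(1/c)$ rounds one family remains, and both its ends are almost linear.

\section{Bands}

Let $0<\phi,\mu\le1/2$. A number $\tau$ is a {\em $(\phi,\mu)$-band} for a blockade $(A_1,\dots,A_k)$ if, for all distinct $i,j$:
\begin{itemize}
\item every vertex of $A_i$ has at most $\tau|A_j|$ neighbours in $A_j$; and
\item for every $U\subseteq A_j$ with $\ms U\ge\mu$, the vertices of $A_i$ with fewer than $\tau n^{-\phi}|A_j|$ neighbours in $U$ form a set of measure less than $\mu$.
\end{itemize}
This notion and the next result are due to Scott, Seymour and Spirkl~\cite{pure6}. We include a short proof.

\begin{thm}\label{band}
For all $k\ge2$ and $0<\phi,\mu\le1/2$ there exist $K$ and $\beta>0$ such that the following holds for large $n$. Let $(A_1,\dots,A_K)$ be a blockade in $G$. Suppose that for all distinct $i,j$, every vertex of $A_i$ has at most $\lambda|A_j|$ neighbours in $A_j$, and no two subsets of $A_i$ and $A_j$ of measure at least $\beta$ are anticomplete. Then some $k$ of the blocks have subsets of measure at least $\beta$ that form a blockade with a $(\phi,\mu)$-band $\tau\le\lambda/\beta$.
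\end{thm}
\Proof
Let $K$ be the Ramsey number for a $k$-vertex clique and $\lfloor4/\phi\rfloor+1$ colours. Put $q=\lfloor 4K^2/\phi\rfloor+1$ and $\beta=\mu^q$. Let $d_{ij}$ be the largest number of neighbours in $A_j$ of a vertex of $A_i$. Whenever we can make some $d_{ij}$ smaller than $n^{-\phi/4}$ times its current value, by replacing $A_i,A_j$ with subsets of measure at least $\mu$, we do so. After $q$ such replacements the product of all the $d_{ij}$ would be less than one, giving a forbidden anticomplete pair. So the process stops sooner, and all the $d_{ij}$ are then positive.

For the final blocks, put $p_{ij}=d_{ij}/|A_j|$. If $U\subseteq A_j$ has measure at least $\mu$, then the vertices of $A_i$ with fewer than $n^{-\phi/4}d_{ij}$ neighbours in $U$ have measure less than $\mu$. Taking $U=A_j$ and counting edges gives $p_{ji}\ge n^{-\phi/4}p_{ij}/2$. Colour each pair $\{i,j\}$ with
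$$\left\lfloor \frac{4}{\phi}\log_n\frac{1}{\max(p_{ij},p_{ji})}\right\rfloor,$$
and take $k$ indices whose pairs all have the same colour. Let $\tau$ be the largest $p_{ij}$ among them, so that $\tau\le\lambda/\beta$. Each of these $p_{ij}$ is at least $\tau n^{-\phi/2}/2$, and therefore $n^{-\phi/4}d_{ij}\ge\tau n^{-\phi}|A_j|$. This proves \ref{band}.~\bbox

To make $\tau$ small we need the ordered form of R\"odl's theorem. It follows from~\cite{rodl} and~\cite{rw}, as explained in~\cite{pure6}.

\begin{thm}\label{rodl}
For every ordered graph $H_0$ and $\varepsilon>0$ there exists $\delta>0$ such that every $H_0$-free ordered graph $G$ has a set $X$ of at least $\delta|G|$ vertices for which $G[X]$ or $\overline G[X]$ has maximum degree less than $\varepsilon|X|$.
\end{thm}

A blockade $\mathcal A$ is {\em subordinate} to a blockade $\mathcal C$ if its vertices all lie in blocks of $\mathcal C$, and no block of $\mathcal C$ meets two blocks of $\mathcal A$. Then every subgraph that is rainbow for $\mathcal A$ is rainbow for $\mathcal C$.

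\begin{thm}\label{getband}
For every ordered graph $H_0$, and all $k\ge2$, $0<\phi,\mu\le1/2$ and $\Lambda>0$, there exist $K$ and $\beta>0$ such that the following holds for large $n$. Let $G$ be coherent, and let $G$ or $\overline G$ be $H_0$-free. Then every blockade of length $K$ and width $w\ge n^{1-\gamma}$ has a subordinate blockade, of length $k$ and width at least $\beta w$, with a $(\phi,\mu)$-band $\tau\le\Lambda$ in $G$ or in $\overline G$.
\end{thm}
\Proof
Let $K_1,\beta$ be given by \ref{band}. Let $\delta$ be given by \ref{rodl} for $\varepsilon=\Lambda\beta/(2K_1)$, and put $K=\lceil2K_1/\delta\rceil$. Trim the blocks to size $w$, and apply \ref{rodl} to their union, obtaining a set $X$ with $|X|\ge2K_1w$. Divide the blocks into consecutive groups, closing a group as soon as it contains at least $|X|/(2K_1)$ vertices of $X$. A closed group has at most $|X|/K_1$ vertices of $X$, so at least $K_1$ groups are closed. Their intersections with $X$ form a subordinate blockade of width at least $w$. In $G$ or in $\overline G$, it satisfies the hypotheses of \ref{band} with $\lambda=\Lambda\beta$, because $\beta w\ge n^{1-c}$. This proves \ref{getband}.~\bbox

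\section{Edges with private neighbours}

Apart from \ref{getband}, we use coherence only through the following lemma. Its proof is similar in spirit to dependent random choice~\cite{drc}.

\begin{thm}\label{amplify}
Let $0<\psi\le1$, and let $G$ be coherent, with $n^\gamma\ge2$. Let $X,Y$ be disjoint sets of at least $n^{1-18\gamma}$ vertices. Let $(X^*,Y^*)$ be a random pair of subsets of $X$ and $Y$, with
$$\mathbb E\,|X^*||Y^*|\ge n^{-\gamma\psi/4}|X||Y|.$$
Then some edge $xy$, with $x\in X$ and $y\in Y$, satisfies $\mathbb P(x\in X^*\text{ and }y\in Y^*)\ge n^{-\psi}$.
\end{thm}
\Proof
Suppose not. Let $h=\lceil3/\psi\rceil\le4/\psi$, and take $h$ independent copies of the pair. Let $X'$ be the intersection of their first members, and $Y'$ that of their second members. By convexity,
$$\mathbb E\,|X'||Y'|=\sum_{x\in X,\,y\in Y}\mathbb P(x\in X^*\text{ and }y\in Y^*)^h\ge n^{-\gamma}|X||Y|.$$
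The probability that an edge joins $X'$ to $Y'$ is at most $n^{2-h\psi}\le1/n$. So in some outcome $X',Y'$ are anticomplete and $|X'||Y'|\ge n^{-\gamma}|X||Y|/2$. Both sets then have size at least $n^{1-19\gamma}/2\ge n^{1-c}$, a contradiction. This proves \ref{amplify}.~\bbox

In the remainder of this section, and in the next, we work in the following {\em sparse setting}:
\begin{itemize}
\item $0<\mu\le1/48$ and $0<\psi\le\gamma/5$ are constants, $\phi=\gamma\psi/10$, and $\rho=n^{-\psi}$;
\item $G$ is coherent, and $n$ is large in terms of $c,\mu,\psi$; and
\item $(A_1,\dots,A_k)$ is a blockade of width at least $n^{1-\gamma}$, with a $(\phi,\mu)$-band $\tau\le\rho^{10}$.
\end{itemize}
Coherence implies that $\tau\ge1/n$. Also, \ref{amplify} applies to any two sets of measure at least $n^{-17\gamma}$ in different blocks.

Put $s=\lfloor\mu/(2\tau)\rfloor$. To {\em sample} $U\subseteq A_j$, we choose $s$ vertices of $A_j$ independently and uniformly, and keep those that lie in $U$. We will use three facts about distinct blocks $A_i,A_j$.
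\begin{itemize}
\item[(F1)] If $W$ is contained in the union of the blocks other than $A_i$, then $\ms{N(W)\cap A_i}\le\tau|W|$.
\item[(F2)] If $Y\subseteq A_j$ and $\theta>0$, the vertices of $A_i$ with more than $\theta|Y|$ neighbours in $Y$ have measure at most $\tau/\theta$.
\item[(F3)] If $U\subseteq A_j$ and $\ms U\ge\mu$, then every vertex of $A_i$, outside a set of measure less than $\mu$, has a neighbour in a sample of $U$ with probability at least $\mu n^{-\phi}/8$.
\end{itemize}
The first two follow from the upper bound on degrees. The third holds because $1-(1-\tau n^{-\phi})^s\ge s\tau n^{-\phi}/2\ge\mu n^{-\phi}/8$.

\begin{thm}\label{private}
Let $X,Y,U$ be subsets of three distinct blocks, with $\ms X\ge1/2$, $\ms Y\ge n^{-17\gamma}$ and $\ms U\ge2\mu$. Then there is an edge $xy$, with $x\in X$ and $y\in Y$, such that the vertices of $U$ adjacent to $x$ and not to $y$ have measure at least $\tau\rho$.
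\end{thm}
\Proof
Let $U'$ be the set of vertices of $U$ with at most $(\tau/\mu)|Y|$ neighbours in $Y$. By (F2), $\ms{U'}\ge\mu$. Let $S$ be a sample of $U'$, and put $X^*=X\cap N(S)$ and $Y^*=Y\setminus N(S)$. Then $|Y^*|\ge|Y|/2$ always, and $\mathbb E|X^*|\ge\mu n^{-\phi}|X|/16$ by (F3). By \ref{amplify}, there is an edge $xy$ such that $x\in X^*$ and $y\in Y^*$ with probability at least $\rho$. When this happens, one of the $s\le1/\tau$ random vertices lies in $U$ and is adjacent to $x$ and not to $y$. The union bound now gives the result. This proves \ref{private}.~\bbox

If $F$ is a set of edges between $X$ and $Y$, say that $F$ {\em reaches} a vertex $u$ if, for some $xy\in F$ with $x\in X$, the vertex $u$ is adjacent to $x$ and not to $y$. Let $V(F)$ be the set of ends of the edges in $F$.

\begin{thm}\label{many}
Let $m,q\ge1$ be integers with $mq\tau\le\mu$. Let $Y_1,\dots,Y_m$ be disjoint subsets of one block, each of measure at least $n^{-16\gamma}/m$. Let $X,U$ be subsets of two further blocks, with $\ms X\ge1/2$ and $\ms U\ge3\mu$. Then for at least $m/2$ values of $i$ there are a set $F_i$ of at most $q$ edges between $X$ and $Y_i$, and a set $U_i\subseteq U$ with $\ms{U_i}\ge q\tau\rho$, such that $F_i$ reaches every vertex of $U_i$. Moreover, the sets $U_i$ are pairwise disjoint.
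\end{thm}
\Proof
Start with all $F_i$ and $U_i$ empty, and call $i$ {\em full} once it has been chosen $q$ times. While fewer than $m/2$ indices are full, apply \ref{private} to $X$, the union of the $Y_i$ that are not full, and the part of $U$ not yet used. If the resulting edge $xy$ has $y\in Y_i$, choose $i$, add $xy$ to $F_i$, and add to $U_i$ the unused vertices of $U$ adjacent to $x$ and not to $y$. There are at most $mq$ steps, and each uses a set of measure between $\tau\rho$ and $\tau$. So the unused part of $U$ always has measure at least $2\mu$, and \ref{private} does apply. This proves \ref{many}.~\bbox

To get started we need an edge with private neighbours at both ends.

\begin{thm}\label{centre}
Let $h,i,j,g$ be distinct, and let $U\subseteq A_h$ and $V\subseteq A_g$ have measure at least $1/2$. Then there are adjacent vertices $p\in A_i$ and $p'\in A_j$, and sets $Y\subseteq U$ and $Z\subseteq V$ of measure between $\tau\rho$ and $\tau$, such that:
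\begin{itemize}
\item every vertex of $Y$ is adjacent to $p$ and not to $p'$, and every vertex of $Z$ is adjacent to $p'$ and not to $p$; and
\item every vertex of $Y$ has at least $\rho|Z|$ non-neighbours in $Z$.
\end{itemize}
\end{thm}
\Proof
Let $S$ be a sample of $U$, and let $X_0=N(S)\cap A_i$. By (F3), $\mathbb E\ms{X_0}\ge\mu n^{-\phi}/16$. Let $V'$ be the set of vertices of $V\setminus N(S)$ with at most $(\tau/\mu)|X_0|$ neighbours in $X_0$. By (F1) and (F2), $\ms{V'}\ge\mu$. Let $S'$ be a sample of $V'$, made with fresh random choices, and put
$$X^*=X_0\setminus N(S'),\qquad Y^*=(N(S')\cap A_j)\setminus N(S).$$
Then $|X^*|\ge|X_0|/2$ always. For each outcome of $S$, the conditional expectation of $\ms{Y^*}$ is at least $\mu n^{-\phi}/16$, by (F1) and (F3). Hence
$$\mathbb E\,\ms{X^*}\ms{Y^*}\ge\mu^2n^{-2\phi}/512\ge n^{-\gamma\psi/4}.$$

By \ref{amplify}, there is an edge $pp'$ such that $p\in X^*$ and $p'\in Y^*$ with probability at least $\rho$. Call $(y,z)\in U\times V$ {\em good} if $y,p,p',z$ is an induced path. Whenever $p\in X^*$ and $p'\in Y^*$, one of the $s^2$ pairs of random vertices is good. So the good pairs have measure at least $\rho/s^2\ge2\tau^2\rho$.

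Let $Z$ be the set of vertices of $V$ adjacent to $p'$ and not to $p$. Let $Y$ be the set of $y$ that lie in at least $\tau\rho|A_g|$ good pairs. The neighbours of $p$ in $A_h$ have measure at most $\tau$, so the good pairs with $y\notin Y$ have measure at most $\tau^2\rho$. Since $\ms Z\le\tau$, it follows that $\ms Y\ge\tau\rho$. The other assertions are immediate from the definition of $Y$. This proves \ref{centre}.~\bbox

\section{Growing a link}

A {\em route} is a sequence $(i_0,\dots,i_{t+1})$ of distinct indices of blocks, in any order. A {\em link} on this route is a triple $(Y,S,Z)$, with
$$Y\subseteq A_{i_0},\qquad S\subseteq A_{i_1}\cup\dots\cup A_{i_t},\qquad Z\subseteq A_{i_{t+1}},$$
such that for all $y\in Y$ and $z\in Z$ there is a path $y,p_1,\dots,p_t,z$ with $p_j\in S\cap A_{i_j}$ for each $j$, and with no chord except possibly $yz$. We call $Y,Z$ the {\em ends} of the link, and $S$ its {\em interior}. Reversing a link gives a link on the reversed route.

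\begin{thm}\label{extend}
Let $(Y,S,Z)$ be a link on $(i_0,\dots,i_{t+1})$, and let $h,i$ be two further indices. Let $F$ be a set of edges between $A_i\setminus N(S)$ and $Y$, and let $Y'\subseteq A_h\setminus N(S)$ be a set of vertices reached by $F$. Then $(Y',\,S\cup V(F),\,Z\setminus N(V(F)))$ is a link on $(h,i,i_0,\dots,i_{t+1})$.
\end{thm}
\Proof
Let $y'\in Y'$ be reached by the edge $xy\in F$, and let $z\in Z\setminus N(V(F))$. Add $y',x$ to the beginning of the path from $y$ to $z$. Neither $y'$ nor $x$ has a neighbour in $S$, the vertex $y'$ is nonadjacent to $y$, and $z$ is nonadjacent to both $x$ and $y$. This proves \ref{extend}.~\bbox

Here is the central result of the paper.

\begin{thm}\label{grow}
In the sparse setting, on every route with $4r+4$ terms there is a link $(Y,S,Z)$ with $\ms Y,\ms Z\ge\rho^5$ and $|S|\le\rho/\tau$.
\end{thm}
\Proof
Put $m_0=\lfloor\rho^2/\tau\rfloor$. Define $m_a=\lceil m_0n^{-5\gamma a}\rceil$ for $a>0$, and $m_a=m_0$ for $a<0$. For $a\ge0$, let
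$$q_a=\left\lfloor\frac{\rho^2}{m_{a-1}\tau}\right\rfloor.$$
Thus $q_0=1$ and $q_a\ge1$, and
$$m_aq_a\tau\le\rho^2,\qquad m_{a+1}\le\lceil m_a/2\rceil,\qquad m_a\ge n^{-15\gamma}m_{a-3}/2.$$

We begin with the four middle terms of the route, and lengthen this segment by two terms at a time, at its two ends alternately. At stage $a$, where $0\le a\le2r$, we will have $m_a$ links $(Y_i,S_i,Z_i)$ on the current segment. They are written so that the $Y_i$ lie at the end to be extended next, and they satisfy:
\begin{itemize}
\item the $Y_i$ are pairwise disjoint, and so are the $Z_i$;
\item the union of the $S_i$ has at most $2(a+1)\rho^2/\tau$ vertices;
\item $\ms{Y_i}\ge\rho^4/(8m_{a-3})$ and $\ms{Z_i}\ge\rho^3/(2m_{a-2})$; and
\item every set of at most $q_a$ vertices of $Y_i$ is anticomplete to some $\rho|Z_i|$ or more vertices of $Z_i$.
\end{itemize}

\claim{1}{There are such links at stage $0$.}
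Apply \ref{centre} $m_0$ times, each time removing the ends already found from $U$ and $V$. These have total measure at most $m_0\tau\le\rho^2$ in each block, so this is possible. The third condition holds since $\tau\rho\ge\rho^3/(2m_0)$, and the fourth since $q_0=1$. This proves (1).

\claim{2}{If $a<2r$ and there are such links at stage $a$, then there are such links at stage $a+1$.}
Put $\theta=10m_a\tau$. Consider the next two blocks of the route beyond the $Y_i$. Let $X$ and $U$ consist of the vertices of the first and second of these, respectively, that have no neighbour in any $S_i$, and have at most $\theta|Z_i|$ neighbours in each $Z_i$. By (F1) and (F2), both sets have measure at least
$$1-2(a+1)\rho^2-m_a\tau/\theta\ge1/2.$$
Also $\ms{Y_i}\ge\rho^4n^{-15\gamma}/(16m_a)\ge n^{-16\gamma}/m_a$. So we may apply \ref{many} with $m=m_a$ and $q=q_a$. Keep $m_{a+1}$ of the indices $i$ that it supplies, with their sets $F_i$ and $U_i$.

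Fix one such $i$, and let $Z_i'=Z_i\setminus N(V(F_i))$. At least $\rho|Z_i|$ vertices of $Z_i$ are anticomplete to $V(F_i)\cap Y_i$. At most $q_a\theta|Z_i|\le10\rho^2|Z_i|$ of them have a neighbour in $V(F_i)\cap X$. Hence $|Z_i'|\ge\rho|Z_i|/2$.

There are at most $\theta|Z_i||U_i|\le(2\theta/\rho)|Z_i'||U_i|$ edges between $U_i$ and $Z_i'$. So the set $Z_i''$ of vertices of $Z_i'$ with at most $(4\theta/\rho)|U_i|$ neighbours in $U_i$ contains at least half of $Z_i'$. By \ref{extend}, the triple $(Z_i'',\,S_i\cup V(F_i),\,U_i)$ is a link on the longer segment, reversed.

We check the four conditions. The first is clear, and the second holds because we added at most $2m_aq_a\le2\rho^2/\tau$ interior vertices. The third holds because
$$\ms{Z_i''}\ge\frac{\rho}{4}\ms{Z_i}\ge\frac{\rho^4}{8m_{a-2}},\qquad \ms{U_i}\ge q_a\tau\rho\ge\frac{\rho^3}{2m_{a-1}}.$$
Finally, any $q_{a+1}$ vertices of $Z_i''$ have altogether at most
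$$q_{a+1}(4\theta/\rho)|U_i|\le40\rho|U_i|\le|U_i|/2$$
neighbours in $U_i$. This proves (2).

\medskip
At stage $2r$ the segment is the whole route. Since $m_0\le n$ and $5\gamma(2r-3)\ge1$, we have $m_{2r-3}=m_{2r-2}=m_{2r}=1$. So the one remaining link has ends of measure at least $\rho^4/8\ge\rho^5$, and its interior has at most $2(2r+1)\rho^2/\tau\le\rho/\tau$ vertices. This proves \ref{grow}.~\bbox

\section{Joining all pairs at once}

We now leave the sparse setting. Let $(A_1,\dots,A_k)$ be a blockade, and let $E\subseteq\{1,\dots,k\}$. A {\em transversal} is a tuple $(y_g:g\in E)$ with $y_g\in A_g$ for each $g$. A {\em box} is a set of transversals of the form $\prod_{g\in E}B_g$. A {\em $t$-route} is a route $(u,j_1,\dots,j_t,v)$ with $u,v\in E$ and $j_1,\dots,j_t\notin E$.

A transversal is {\em joined} along this route if there is a path $y_u,p_1,\dots,p_t,y_v$, with $p_i\in A_{j_i}$ for each $i$, such that no $p_i$ has any neighbour among $p_1,\dots,p_t$ and the vertices $y_g$ other than its two neighbours on the path. A box is joined along the route if all its members are.

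\begin{thm}\label{join}
For all $k\ge2$ and $0<\sigma\le1$ there exist $\phi,\mu\in(0,1/2]$ and $\Lambda>0$ such that the following holds for large $n$. Let $G$ be coherent, and let $(A_1,\dots,A_k)$ be a blockade of width at least $n^{1-\gamma}$ with a $(\phi,\mu)$-band $\tau\le\Lambda$. Let $E\subseteq\{1,\dots,k\}$. Then for some $t\in\{2,\ell\}$, there is a box of measure at least $n^{-\sigma}$ that is joined along every $t$-route.
\end{thm}
\Proof
Let $M=k^{\ell+2}$, and define
$$\eta=\frac1{2M},\quad \mu=\frac\eta{48},\quad \Lambda=\frac\eta{16k},\quad \alpha=\frac\sigma{2M},\quad \delta=\frac{\gamma\alpha}{24},\quad \psi=\frac\delta{10},\quad \phi=\frac{\gamma\psi}{10}.$$
Let $t=2$ if $\tau\ge n^{-\delta}$, and $t=\ell$ otherwise. Fix a $t$-route $(u,j_1,\dots,j_t,v)$, and a set $\mathcal B$ of transversals with measure at least $\eta$. We will find a box, joined along this route, that meets $\mathcal B$ in measure at least $n^{-\alpha}$.

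\claim{1}{There is such a box if $t=2$.}
Given a transversal, let $X^*$ be the set of vertices of $A_{j_1}$ adjacent to $y_u$ and to no other entry. Let $Y^*$ be the set of vertices of $A_{j_2}$ adjacent to $y_v$ and to no other entry.

Choose the transversal uniformly at random. With probability at least $1-\mu$, the vertex $y_u$ has at least $\tau n^{-\phi}|A_{j_1}|$ neighbours in $A_{j_1}$. Given $y_u$, each of them is adjacent to another entry with probability at most $k\tau$. So, by Markov's inequality, $\ms{X^*}\ge\tau n^{-\phi}/2$ with probability at least $1-\mu-2k\tau$. The same holds for $Y^*$.

Since $2(\mu+2k\tau)\le\eta/2$, both bounds hold for at least half the members of $\mathcal B$. Thus, for a uniformly random member of $\mathcal B$,
$$\mathbb E\,\ms{X^*}\ms{Y^*}\ge\tau^2n^{-2\phi}/8\ge n^{-3\delta}=n^{-\gamma\alpha/8}.$$
By \ref{amplify}, with $\alpha/2$ in place of $\psi$, there is an edge $p_1p_2$ such that $p_1\in X^*$ and $p_2\in Y^*$ for at least an $n^{-\alpha/2}$ fraction of $\mathcal B$. The transversals with $p_1\in X^*$ and $p_2\in Y^*$ form a box, which is joined along the route. Since $\eta n^{-\alpha/2}\ge n^{-\alpha}$, this proves (1).

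\claim{2}{There is such a box if $t=\ell$.}
Now we are in the sparse setting, with $\rho=n^{-\psi}$. Let $(Y,S,Z)$ be a link on $(j_2,\dots,j_{\ell-1})$ as in \ref{grow}. We extend it into $A_u$, and then into $A_v$.

Let $\mathcal B_0$ consist of the members of $\mathcal B$ with no entry in $N(S)$. By (F1), it has measure at least $\eta-k\rho\ge\eta/2$. Let $U$ be the set of $y\in A_u$ such that at least an $\eta/4$ fraction of the transversals with $y_u=y$ lie in $\mathcal B_0$. Then $\ms U\ge\eta/4$, and $U$ is anticomplete to $S$.

Apply \ref{many} to $Y$, $A_{j_1}\setminus N(S)$ and $U$, with $m=1$ and $q=\lfloor\rho^6/\tau\rfloor$. We obtain a set of edges $F$, and a set $Y'\subseteq U$ with $\ms{Y'}\ge\rho^7/2$. Put $W=V(F)$, so that $\tau|W|\le2\rho^6$. By \ref{extend}, $(Y',\,S\cup W,\,Z\setminus N(W))$ is a link, and its second end has measure at least $\rho^5/2$.

Let $\mathcal B_1$ consist of the members of $\mathcal B_0$ with $y_u\in Y'$ and with no other entry in $N(W)$. It contains at least a fraction $\eta/4-2k\rho^6\ge\eta/8$ of the transversals with $y_u\in Y'$. Let $V$ be the set of $z\in A_v$ such that at least an $\eta/16$ fraction of the transversals with $y_u\in Y'$ and $y_v=z$ lie in $\mathcal B_1$. Then $\ms V\ge\eta/16=3\mu$, and $V$ is anticomplete to $S\cup W$.

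Apply \ref{many} to $Z\setminus N(W)$, $A_{j_\ell}\setminus N(S\cup W)$ and $V$, with $m=1$ and $q=\lfloor\rho^8/\tau\rfloor$. We obtain a set of edges $F'$, and a set $Z'\subseteq V$ with $\ms{Z'}\ge\rho^9/2$. Put $W'=V(F')$, so that $\tau|W'|\le2\rho^8$. By \ref{extend}, $(Y'\setminus N(W'),\,S\cup W\cup W',\,Z')$ is a link on the whole route. Consequently the box with
$$B_u=Y'\setminus N(W'),\qquad B_v=Z',\qquad B_g=A_g\setminus N(S\cup W\cup W')\quad(g\ne u,v)$$
is joined along the route.

Among the transversals with $y_u\in Y'$ and $y_v\in Z'$, a fraction at least $\eta/16$ lie in $\mathcal B_1$. Such a member of $\mathcal B_1$ lies in the box unless some entry other than $y_v$ belongs to $N(W')$. Since $\ms{Y'}\ge\rho^7/2$, that happens for a fraction at most $4\rho+2k\rho^8\le\eta/32$ of these transversals. So the box meets $\mathcal B$ in measure at least
$$(\eta/32)\ms{Y'}\ms{Z'}\ge\eta\rho^{16}/128\ge n^{-\alpha}.$$
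This proves (2).

\medskip
For each $t$-route, apply (1) or (2) repeatedly, taking $\mathcal B$ to be the set of transversals not yet covered. This gives at most $n^\alpha$ boxes, each joined along that route, that cover all but an $\eta$ fraction of the transversals. There are at most $M$ routes, so at least half the transversals are covered for every route. Hence we can choose one box for each route so that their intersection has measure at least $n^{-\alpha M}/2\ge n^{-\sigma}$. An intersection of boxes is a box. This proves \ref{join}.~\bbox

\section{The proof of the main theorem}

The box given by \ref{join} may be dense even though the original blockade was sparse. We therefore use induction on both excluded graphs together, as Nguyen, Scott and Seymour do in~\cite{density4}.

\begin{thm}\label{rainbow}
Let $H_0$ be an ordered graph, let $H,J$ be $\ell$-thin ordered graphs, and let $0<\sigma<\gamma$. There exists $K$ such that the following holds for large $n$. Let $G$ be a coherent ordered graph such that $G$ or $\overline G$ is $H_0$-free. Then every blockade in $G$ of length $K$ and width at least $n^{1-\sigma}$ contains a rainbow copy of $H$ or of $\overline J$.
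\end{thm}
\Proof
We use induction on $|H|+|J|$, the result being trivial if $H$ or $J$ is null. Choose $\sigma'$ with $\sigma<\sigma'<\gamma$. Choose $K'>|H|+|J|$ large enough that the statement holds, with $\sigma'$ and $K'$, whenever one of $H,J$ is replaced by a proper induced subgraph. Put
$$k=K'(\ell+1)+\ell,\qquad E=\{i(\ell+1):1\le i\le K'\}.$$
There are $\ell$ indices outside $E$ before the first member of $E$, after the last, and between any two consecutive members. Let $\phi,\mu,\Lambda$ be given by \ref{join} for $k$ and $(\sigma'-\sigma)/2$, and let $K,\beta$ be given by \ref{getband}.

By \ref{getband}, the given blockade has a subordinate blockade $(A_1,\dots,A_k)$, of width at least $\beta n^{1-\sigma}\ge n^{1-\gamma}$, with a $(\phi,\mu)$-band at most $\Lambda$ in $G$ or in $\overline G$. The statement is unchanged if we replace $(G,H,J)$ by $(\overline G,J,H)$, so we may assume that the band is in $G$. By \ref{join}, there are $t\in\{2,\ell\}$ and a box $\prod_{g\in E}B_g$, of measure at least $n^{-(\sigma'-\sigma)/2}$, that is joined along every $t$-route. Each $B_g$ has at least the measure of the box, and so $|B_g|\ge n^{1-\sigma'}$.

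If $H$ has a vertex $x$ of degree at most one, let $H'=H\setminus x$. Otherwise $H$ has an $\ell$-thread, and we obtain $H'$ by deleting $t$ consecutive internal vertices of it. By induction, we may assume that the blockade $(B_g:g\in E)$ contains a rainbow copy of $H'$. Extend its vertex set to a transversal $(y_g:g\in E)$ in the box.

Suppose first that we deleted part of a thread. Then $H$ is obtained from $H'$ by joining two distinct vertices, whose images are $y_u,y_v$ say, by a path with $t$ new internal vertices. Because of the spacing of $E$, there are distinct $j_1,\dots,j_t\notin E$ that place these new vertices correctly in the order, relative to each other and to the copy of $H'$. The transversal is joined along $(u,j_1,\dots,j_t,v)$, and the path this provides completes a rainbow copy of $H$.

Now suppose that $H'=H\setminus x$. If $x$ has a neighbour, let its image be $y_u$. If not, choose $u\in E$ such that $y_u$ is not in the copy of $H'$. Take any $t$-route $(u,j_1,\dots,j_t,v)$ with $j_1$ in the position required for $x$. Since $t\ge2$, the vertex $p_1$ of the corresponding path is adjacent to $y_u$ and to no other entry of the transversal. So $p_1$ completes a rainbow copy of $H$. This proves \ref{rainbow}.~\bbox

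\noindent{\bf Proof of \ref{thin}.}\ \
Let $K$ be given by \ref{rainbow}, with $H_0=H$ and $\sigma=\gamma/2$. Let $G$ be $H$-free and $\overline J$-free, with $n$ large. Dividing $V(G)$ into $K$ nearly equal intervals gives a blockade of width at least $n^{1-\sigma}$. By \ref{rainbow}, $G$ is not coherent. This proves \ref{thin}, and hence \ref{main}, \ref{exponent} and \ref{tournament}.~\bbox

\section{Conclusion}

We have not tried to optimize the constant $81$. For instance, let $H$ be any ordering of a cycle of length $L\ge28$. By \ref{thin} and \ref{random}, the class of ordered graphs that are $H$-free and $\overline H$-free has exponent between $1/L$ and $8/(L-20)$. We do not know whether the exact value depends on the ordering.

For ordered forests there is a one-sided form of \ref{orderedforest}, in which the exclusion of $\overline H$ is replaced by the assumption that all degrees are at most a small constant times $n$~\cite{pure6}. Our proof does not give the corresponding form of \ref{main}, because the boxes found in case (1) of \ref{join} need not be sparse. It would be good to know whether that form holds.

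Finally, our results concern exponents only. They do not decide which tournaments force pure pairs of linear size, the question raised in~\cite{pure10}.

\begin{thebibliography}{99}

\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Math.} {\bf 375} (2020), 107396.

\bibitem{pure10} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. X. Tournaments and the strong Erd\H os-Hajnal property'', {\em European J. Combin.} {\bf 115} (2024), 103786.

\bibitem{ehp} P. Erd\H os, A. Hajnal and J. Pach, ``A Ramsey-type theorem for bipartite graphs'', {\em Geombinatorics} {\bf 10} (2000), 64--68.

\bibitem{fox} J. Fox, ``A bipartite analogue of Dilworth's theorem'', {\em Order} {\bf 23} (2006), 197--209.

\bibitem{drc} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures Algorithms} {\bf 38} (2011), 68--99.

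\bibitem{density4} T. Nguyen, A. Scott and P. Seymour, ``Induced subgraph density. IV. New graphs with the Erd\H os-Hajnal property'', arXiv:2307.06455.

\bibitem{pt} J. Pach and I. Tomon, ``Ordered graphs and large bi-cliques in intersection graphs of curves'', {\em European J. Combin.} {\bf 82} (2019), 102994.

\bibitem{rodl} V. R\"odl, ``On universality of graphs with uniformly distributed edges'', {\em Discrete Math.} {\bf 59} (1986), 125--134.

\bibitem{rw} V. R\"odl and P. Winkler, ``A Ramsey-type theorem for orderings of a graph'', {\em SIAM J. Discrete Math.} {\bf 2} (1989), 402--406.

\bibitem{pure5} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. V. Excluding some long subdivision'', {\em Combinatorica} {\bf 43} (2023).

\bibitem{pure6} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VI. Excluding an ordered tree'', {\em SIAM J. Discrete Math.} {\bf 36} (2022).

\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', {\em Combinatorica} {\bf 44} (2024).

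\end{thebibliography}

\end{document}
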